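\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}

\title[Parking function varieties for all simple families of trees]{Parking function varieties for all simple families of trees: condensation and the critical load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panholzer enumerated tree parking functions and distributions for ordered, unordered, $r$-ary and $r$-bundled trees. We treat every simple family of trees of exponential growth, assuming neither criticality nor finite variance of the degrees. We obtain the generating functions, the growth rate for every load factor $\alpha=m/n$, and an explicit critical load $\alpha_0$, above which a universal asymptotic formula holds up to $m=n$. In families with condensation, the requirement that all drivers park shrinks the condensate and removes it exactly at $\alpha_0$. For power-law weights we determine the polynomial exponent below, at and above $\alpha_0$. For critical families with a finite third moment our formul{\ae} cover every approach to $\alpha_0$. We also solve Panholzer's enumeration problem for trees oriented towards the leaves, for parking distributions on all simple families and for parking functions on ordered and binary trees.
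\end{abstract}

\maketitle

\section{Introduction}

In the parking problem of Konheim and Weiss~\cite{KW}, drivers enter a one-way street and each takes the first free space at or after a preferred one. Lackner and Panholzer~\cite{LP} replaced the street by a rooted tree with $n$ nodes, in which $m$ drivers move towards the root. A tree together with a sequence of preferences for which everybody finds a space is an $(n,m)$-tree parking function. If only the multiset of preferences is recorded, one obtains a tree parking distribution~\cite{BGY}. For $m=n$, such an object is prime if every edge is crossed by some driver~\cite{KY1}.

Panholzer~\cite{Pan} found the generating functions of all these varieties for the families with degree-weight generating function $e^t$, $(1+t)^r$ or $(1-t)^{-r}$. He showed that for $m=n$ the coefficients contain the factor $n^{-5/2}$ known from planar maps. He also showed that the probability that all drivers park has a positive limit precisely when the load factor $\alpha=m/n$ is below a critical value. His decomposition requires that the number of ways to attach a new leaf is determined by the size of the tree or, for distributions, by the size and the number of leaves.

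Later work has followed two lines. On the enumerative side, Chen~\cite{Chen} counted fully parked ordered trees with arbitrary arrival weights. The exponent $5/2$ was shown to be universal for positive polynomial catalytic equations by Drmota, Noy and Yu~\cite{DNY} in order one, and by Contat and Curien~\cite{CC2} in any order. These results concern trees without empty spaces. On the probabilistic side, following \cite{GP,CG}, Curien and H\'enard~\cite{CH} located the phase transition for critical Galton--Watson trees of finite variance. Contat~\cite{Con1} proved exponential bounds on both sides of it, with unspecified constants.

The works just cited give sharp estimates at and above the critical load, for $m<n$, only for unordered trees~\cite{LP}. They also leave out the simple families that correspond to Galton--Watson trees of infinite variance, or to subcritical ones. In the latter, a positive fraction of the edges belongs to nodes of unbounded degree; this is called condensation, see~\cite{Jan}.

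Our aim is to treat all of these families together. It turns out that each has an explicit critical load $\alpha_0$, and that the map-like behaviour holds at every load above $\alpha_0$, however irregular the degree weights are. For critical families of finite variance, $\alpha_0$ is the threshold of \cite{CH}. For subcritical families it marks a different transition: parking is exponentially unlikely on both sides, but a random parking function has a condensate only below $\alpha_0$. In a second direction, we extend the generating function results to trees oriented towards the leaves, a problem left open in~\cite{Pan}.

The exact results rest on the method of Bousquet-M\'elou and Jehanne~\cite{BMJ}. That it leads to a positive system for equations of order one was observed in \cite{DNY} and explained bijectively by Duchi and Schaeffer~\cite{DS}; for $m=n$, Theorem~\ref{thm:gf} is an instance of this. Cutting a parked tree at its empty nodes is an idea from~\cite{Pan}. The random walk that we obtain from it is a generating function counterpart of the links between parking and forests in \cite{CC1,Con2}, and our analysis is guided by Britikov's enumeration of forests~\cite{Bri} and the coalescing saddle points of~\cite{BFSS}.

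Section~\ref{sec:results} contains the definitions and all results. Generating functions are derived in Section~\ref{sec:gf}, and the critical load is studied in Section~\ref{sec:load}. The sharp estimates are proved in Sections~\ref{sec:sing} and~\ref{sec:saddle}, and growth rate and condensation are treated in Section~\ref{sec:rate}. Section~\ref{sec:outlook} lists what remains open.

\section{Tree models and results\label{sec:results}}

\subsection{Simple families and arrival weights}

Let $\phi(t)=\sum_{j\ge0}\phi_jt^j$ and $\psi(y)=\sum_{j\ge0}\psi_jy^j$ have non-negative coefficients, with $\phi_0,\psi_0,\psi_1>0$ and $\phi_j>0$ for some $j\ge2$. A \emph{configuration} is an ordered rooted tree with a number of arriving drivers at each node. Its weight is a product over the nodes, where a node with $j$ children and $i$ arriving drivers contributes $\phi_j\psi_i$. We put $d=\gcd\{j:\phi_j>0\}$ and only consider sizes $n\equiv1\pmod d$.

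Let $f_{n,m}$ be the total weight of the configurations with $n$ nodes and $m$ drivers in which all drivers park, and let
\[
 F(z,u)=\sum_{n,m}f_{n,m}z^nu^{n-m},\qquad G(z)=F(z,0).
\]
Let $P(z)$ be the part of $G(z)$ coming from prime configurations. For $\psi(y)=e^y$, the number of labelled $(n,m)$-tree parking functions is $n!\,m!\,f_{n,m}$. For $\psi(y)=1/(1-y)$, the number of labelled $(n,m)$-tree parking distributions is $n!\,f_{n,m}$. In these two cases $F,G,P$ are the series of~\cite{Pan}. The probability that all drivers park is
\[
 p_{n,m}=\frac{f_{n,m}}{T_n\,[y^m]\psi(y)^n},\qquad T_n=\frac1n[t^{n-1}]\phi(t)^n .
\]
We use the factorial moments and variances
\begin{align*}
 \mu_i(t)&=t^i\phi^{(i)}(t)/\phi(t), & \mu&=\mu_1, & \sigma^2&=t\mu'=\mu_2+\mu-\mu^2,\\
 a_i(y)&=y^i\psi^{(i)}(y)/\psi(y), & a&=a_1, & s^2&=ya'=a_2+a-a^2 .
\end{align*}

\subsection{Exact results}

\begin{theorem}\label{thm:gf}
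Let $Y$ and $U$ be the formal power series in $z,u$ defined by
\begin{equation}\label{eq:YU}
 Y=z\psi(Y)\phi'(U),\qquad U=z\phi(U)\Big(\psi'(Y)+u\big(\psi(Y)-Y\psi'(Y)\big)\Big).
\end{equation}
Then
\begin{equation}\label{eq:F}
 \psi_0\phi(F)=\phi(U)\big(\psi(Y)-Y\psi'(Y)\big),\qquad
 z\phi'(F)F_z=\phi(F)\frac{\mu(U)}{1-\mu(U)} .
\end{equation}
If $\phi_1=0$, then $P=\phi_0\psi_1z$. Otherwise $P'=\psi'(\hat Y)\phi(\hat U)$, where $\hat Y,\hat U$ are the series in $z$ without constant term that satisfy
\[
 \hat Y=z\psi(\hat Y)\phi'(\hat U),\qquad \phi(\hat U)\big(\psi(\hat Y)-\hat Y\psi'(\hat Y)\big)=\phi_0\psi_0 .
\]
\end{theorem}

The first equation in \eqref{eq:F} determines $F$ among the series with non-negative coefficients and no constant term. For $u=0$, \eqref{eq:YU} gives $a(Y)=\mu(U)$. With $Q=U$ we obtain, for every simple family,
\begin{align*}
 \text{functions:}&& Q&=z\phi(Q)e^{\mu(Q)}, & \phi(G)&=\phi(Q)e^{\mu(Q)}\big(1-\mu(Q)\big),\\
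 \text{distributions:}&& Q&=z\phi(Q)\big(1+\mu(Q)\big)^2, & \phi(G)&=\phi(Q)\big(1-\mu(Q)^2\big).
\end{align*}
Up to a change of parameter, these contain the solutions for $G$ listed separately in~\cite{Pan}.

Now orient all edges towards the leaves. By King and Yan~\cite{KY2}, the drivers can all park if and only if, for each node, the subtree rooted there receives at most as many arrivals as it has nodes. Let $\vec F(z,u)$ and $\vec G(z)=\vec F(z,0)$ be the corresponding series.

\begin{theorem}\label{thm:reverse}
\textup{(a)} For parking distributions on any simple family,
\[
 Q=\frac{4z\phi(Q)}{2-\mu(Q)},\qquad \vec G=Q\,\frac{1-\mu(Q)}{2-\mu(Q)},\qquad (u-1)\vec F=zu^2\phi(\vec F)-\vec G .
\]
\textup{(b)} For parking functions on ordered trees, $\phi(t)=1/(1-t)$, let $Q=2z(1+Q)^2$ and $r=\sqrt{1-2Qu}$. Then
\[
 \vec G=1-\frac{e^{Q/2}}{1+Q},\qquad \vec F=1-\frac{1+r}{2(1+Q)}\exp\Big(\frac{Q}{1+r}\Big).
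\]
\textup{(c)} For parking functions on binary trees, $\phi(t)=(1+t)^2$, let $J(x)=\sum_{j\ge0}\binom{2j}{j}\frac{(-x)^j}{j!}$, $Q=z/J(Q)^2$ and $r=\sqrt{1-4Qu}$. Then
\[
 \vec G=-\frac{J'(Q)}{2J(Q)^2}-1,\qquad \vec F=\frac r{2z}\,[u^{\ge0}]\frac{e^{-1/u}}{ur}-1,
\]
where $[u^{\ge0}]$ keeps the non-negative powers of $u$.
\end{theorem}

\subsection{Asymptotic results}

For the asymptotic results we assume that $\phi$ has radius of convergence $R>0$, and that $a(y_1)=1$ for some $y_1>0$ inside the disc of convergence of $\psi$. The latter holds for functions ($y_1=1$) and distributions ($y_1=1/2$). For $0<\alpha\le1$ we define $y_\alpha$ by $a(y_\alpha)=\alpha$.

If $\mu(\tau)=1$ for some $\tau\le R$, the family is \emph{critical}. Otherwise it is \emph{subcritical}, and we put $\tau=R$. In both cases $\tau$, $\phi(\tau)$ and $\phi'(\tau)$ are finite and $T_n^{1/n}\to\phi(\tau)/\tau$, see~\cite{Jan}. Thus the denominator of $p_{n,m}$ has the growth rate
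\[
 \Lambda_0(\alpha)=\log\frac{\phi(\tau)\psi(y_\alpha)}{\tau\,y_\alpha^{\alpha}} .
\]

For $0<y<y_1$ and $0<t\le\tau$ we put
\[
 \chi=\frac{a_2}{(1-a)^2},\quad w=\mu+(1-\mu)\chi,\quad
 \Theta=(1-a)^2-\frac{a_2\mu_2}{\mu^2},\quad \delta=\frac{\mu(1-\mu)\Theta}{(1-a)^2w},
\]
\[
 \kappa=\frac{\mu_3}{\mu_2}+3\mu+\frac{\mu_2}{\mu(1-a)}\Big(\frac{a_3}{a_2}+3a\Big).
\]
For $t<\tau$ the equation $\Theta=0$ has a unique root $y=y_c(t)$. The \emph{critical load} is
\[
 \alpha_0=\lim_{t\uparrow\tau}\alpha_c(t),\qquad
 \alpha_c(t)=1-\frac{\mu_2(t)}{\sigma^2(t)}\Big(1-\frac{a(y_c(t))}{\mu(t)}\Big).
\]
It is $0$ if $\sigma^2(\tau)=\infty$, and it may exceed $1$ for a subcritical family. For functions ($\iota=1$) and distributions ($\iota=2$) we have $a_2=\iota a^2$, so that, with all moments taken at $\tau$,
\[
 \alpha_0=1-\frac{\mu_2}{\sigma^2}\Big(1-\frac1{\mu+\sqrt{\iota\mu_2}}\Big).
\]
For a critical family this is $1/(1+\sqrt\iota\,\sigma)$.

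With a load $\alpha\in(0,1]$ we associate a \emph{saddle point} $(y_*,t_*)$. If $\alpha\le\alpha_0$, then $t_*=\tau$; otherwise $t_*$ is the unique root of $\alpha_c(t)=\alpha$. Given $t=t_*$, the number $y_*$ is the unique root of
\begin{equation}\label{eq:saddle}
 \mu-a=(1-\alpha)w .
\end{equation}
Existence and uniqueness are shown in Section~\ref{sec:load}. We further define $F_*>0$ and $M$ by
\[
 \psi_0\phi(F_*)=\phi(t_*)\psi(y_*)\big(1-a(y_*)\big),\qquad M=\phi(F_*)/\phi'(F_*).
\]
In the following theorems $n\to\infty$, $m\le n$, $m/n\to\alpha\in(0,1]$ and $k=n-m$. Functions written without argument are evaluated at the saddle point of $\alpha$.

\begin{theorem}\label{thm:rate}
For every simple family, $\frac1n\log f_{n,m}$ converges to
\[
 \Lambda(\alpha)=\min\Psi_\alpha(y,t),\qquad
 \Psi_\alpha(y,t)=\log\left[\frac{\psi(y)\phi'(t)}{y^\alpha}\Big(\frac{1-a(y)}{\mu(t)-a(y)}\Big)^{1-\alpha}\right].
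\]
The minimum is over $0<t\le\tau$ and $0<y<y_1$ with $a(y)\le\mu(t)$, the last factor being $1$ if $\alpha=1$. It is attained at $(y_*,t_*)$. Hence $p_{n,m}=e^{-nI(\alpha)+o(n)}$ with $I=\Lambda_0-\Lambda$. We have $I(\alpha)=0$ if and only if the family is critical and $\alpha\le\alpha_0$.

If the family is subcritical and $\alpha<1$, choose a configuration counted by $f_{n,m}$ with probability proportional to its weight. Then the proportion of nodes with $j$ children converges in probability to
\[
 \pi_j=\frac{\phi_jt_*^j}{\phi(t_*)}\Big(\frac j\mu-\frac{j-\mu}w\Big),\qquad\text{where}\quad \sum_j\pi_j=1,\quad\sum_jj\pi_j=1-\delta .
\]
\end{theorem}

Thus $\delta$ is the share of the edges held by the condensate. It is positive for $\alpha<\alpha_0$ and zero for $\alpha\ge\alpha_0$. To state the sharp estimates, we put
\[
 B_{n,m}=\sqrt{\varrho(\alpha)}\;\frac{k^ke^{-k}}{k!}\;e^{n\Lambda(m/n)},\qquad
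 \varrho(\alpha)=(1-\alpha)|\Lambda''(\alpha)|\ \text{ for }\alpha<1,\qquad \varrho(1)=1 .
\]

\begin{theorem}\label{thm:above}
For every simple family and every $\alpha\in(\alpha_0,1]$,
\[
 f_{n,m}\sim\frac{d\,M\sigma^3}{(1-\mu)^{5/2}\sqrt{2\pi\mu_2\kappa}}\;n^{-5/2}\,B_{n,m}.
\]
\end{theorem}

For example, for parking distributions on ordered trees with $m=n$ we find $\mu=a=\frac13$, $\mu_2=\frac29$, $\kappa=4$ and $M=\frac{27}{32}$. This gives the constant $27\sqrt6/(128\sqrt\pi)$ of~\cite{Pan}.

\begin{theorem}\label{thm:critical}
Let the family be critical with $\sigma^2(\tau)<\infty$, and let $\theta(x)=(1-x)^2-\sigma^2(\tau)a_2(y_x)$.

\textup{(a)} If $\alpha\le\alpha_0$, then $p_{n,m}\to M\sqrt{\theta(\alpha)}\big/\big(\tau(1-\alpha)\big)$.

\textup{(b)} If $\alpha=\alpha_0$ and $\phi'''(\tau)<\infty$, then, at whatever speed $m/n$ tends to $\alpha_0$,
\[
 p_{n,m}\sim\frac{\sqrt{2\pi}\,M}\tau\Big(\frac\kappa\sigma\Big)^{1/3}n^{-1/6}\mathcal A(\lambda)\,e^{-nI(m/n)},\qquad
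 \lambda=\frac{(n\sigma^2\kappa)^{1/3}\,\theta(m/n)}{(1-\alpha_0)^2\kappa},
\]
where $\mathcal A(\lambda)=e^{|\lambda|^3/12}\big(\frac\lambda2\Ai(\lambda^2/4)-\Ai'(\lambda^2/4)\big)$.
\end{theorem}

\begin{remark}
The function $\theta$ is the parameter of Curien and H\'enard~\cite{CH}. For independent arrivals, the limit in (a) can also be deduced from their results. For critical families with $\phi'''(\tau)<\infty$, Theorems~\ref{thm:above} and~\ref{thm:critical} cover, by passing to subsequences, every sequence with $m/n$ bounded away from $0$. For functions and distributions the remaining case is $p_{n,m}\to1$ for $m=o(n)$. Indeed, deleting a uniformly chosen driver shows that $p_{n,m}$ is non-increasing in $m$, and the limit in (a) tends to $1$ as $\alpha\to0$.
\end{remark}

Outside the range of these two theorems the exponents depend on the tail of the weights. We call the family a \emph{power-law family} of index $\gamma$ if $\gamma>2$ is not an integer, $\tau=R$, and near $R$
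\[
 \phi(t)=\phi_{\rm r}(t)+\phi_{\rm s}(t)(1-t/R)^\gamma,
\]
with $\phi_{\rm r},\phi_{\rm s}$ analytic at $R$ and $\phi_{\rm s}(R)\ne0$. Examples are $\phi_j=j^{-1-\gamma}$ for $j\ge1$, with any $\phi_0\ge\sum_{j\ge1}(j-1)\phi_j$. Heavier tails have infinite variance and are covered by Theorem~\ref{thm:above} at every load.

\begin{theorem}\label{thm:power}
For a power-law family, $0<\alpha<1$ and $m=\lfloor\alpha n\rfloor$, we have $f_{n,m}\sim c\,n^{-\beta}e^{n\Lambda(m/n)}$ with $c>0$ and $\beta$ as in Table~\ref{tab:beta}. Moreover, if the family is subcritical, $\alpha\in(0,1]$ and $\alpha<\alpha_0$, then whenever $m/n\to\alpha$,
\begin{equation}\label{eq:cond}
 f_{n,m}\sim\frac{d\,M\phi_{\rm s}(R)}{(1-\mu)\,\phi(R)\,\Gamma(-\gamma)\,\delta^\gamma}\;n^{-1-\gamma}\,B_{n,m}.
\end{equation}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\[
\begin{array}{c|c|c|c}
\text{tree family} & \alpha<\alpha_0 & \alpha=\alpha_0 & \alpha>\alpha_0\\ \hline\hline
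\text{critical} & 2 & \frac52-\frac1{\min(\gamma,3)} & 3\\ \hline
\text{subcritical} & \gamma+\frac32 & \frac52+\frac1{\min(\gamma,3)-1} & 3\\ \hline
\end{array}
\]
\caption{The exponent $\beta$ for power-law families.\label{tab:beta}}
\end{table}

In particular, the third moment condition in Theorem~\ref{thm:critical}(b) cannot be dropped.

\section{Generating functions\label{sec:gf}}

\subsection{Combinatorial decomposition}

Let $E(z,u,y)$ count all configurations, where $z$ marks nodes, $u$ marks empty nodes and $y$ marks unsuccessful drivers. Then $F=E|_{y=0}$. In $z\psi(y)\phi(E)$ the variable $y$ marks the drivers who reach the root. If there are none, the root stays empty; otherwise one of them parks there. Hence
\[
 E=uA+\frac{z\psi(y)\phi(E)-A}y,\qquad A=z\psi_0\phi(F).
\]
We replace the term $uA$ by a new variable $v$ and define $H(z,v,y)$ by
\begin{equation}\label{eq:H}
 yH=yv+z\psi(y)\phi(H)-C,\qquad C=z\psi_0\phi(K),\qquad K=H|_{y=0}.
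\end{equation}
Iteration in powers of $z$ shows that there is a unique solution and that its coefficients are non-negative. By uniqueness, $E=H(z,V,y)$ with $V=uA$, and therefore
\begin{equation}\label{eq:V}
 F=K(z,V),\qquad V=uC(z,V).
\end{equation}
Lagrange inversion gives, for $k=n-m\ge1$,
\begin{equation}\label{eq:lagrange}
 f_{n,m}=\frac1k\,[z^nv^{k-1}]\,K_v(z,v)\,C(z,v)^k .
\end{equation}
Uniqueness also shows that $H$, $K$ and $C$ are multiplied by $\omega$ under $(z,v)\mapsto(\omega z,\omega v)$ if $\omega^d=1$.

\subsection{General tree parking functions and distributions}

Let $Y(z,v)$ be the series with $Y=z\psi(Y)\phi'(H(z,v,Y))$, and let $U=H(z,v,Y)$. When \eqref{eq:H} is differentiated with respect to any of its variables, the derivative of $H$ appears with the factor $y-z\psi(y)\phi'(H)$, which vanishes at $y=Y$. Differentiation in $y$ thus gives the positive system
\begin{equation}\label{eq:system}
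 Y=z\psi(Y)\phi'(U),\qquad U=v+z\psi'(Y)\phi(U).
\end{equation}
Equation \eqref{eq:H} itself and its derivatives in $v$ and $z$ give, at $y=Y$,
\begin{equation}\label{eq:C}
 C=z\phi(U)\big(\psi(Y)-Y\psi'(Y)\big),\qquad C_v=Y,\qquad C_z=\psi(Y)\phi(U).
\end{equation}
Substituting $v=V$, and keeping the letters $Y$ and $U$, we obtain \eqref{eq:YU} and the first part of \eqref{eq:F}. Computing $YU$ from each equation in \eqref{eq:YU} shows that $1-\mu(U)=(1-a(Y))(1-uY)$. From $A=C(z,uA)$ we now get
\[
 1+\frac{z\phi'(F)F_z}{\phi(F)}=\frac{zA_z}A=\frac{zC_z}{C\,(1-uY)}=\frac1{1-\mu(U)},
\]
which is the second part of \eqref{eq:F}.

\subsection{Prime tree parking functions and distributions}

Exactly one driver reaches the root of a prime configuration, so the root has at most one child. This settles the case $\phi_1=0$. Let $\phi_1>0$, and let $\Pi(z,y)$ count the configurations in which every node passes on at least one driver, with $y$ marking unsuccessful drivers. Then
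\[
 z\psi(y)\phi(\Pi)=z\phi_0\psi_0+yP+y\Pi .
\]
Define $\hat Y\ne0$ and $\hat U=\Pi(z,\hat Y)$ by $\hat Y=z\psi(\hat Y)\phi'(\hat U)$. At $y=\hat Y$, the derivative in $y$ gives $P+\hat U=z\psi'(\hat Y)\phi(\hat U)$. The equation itself then becomes $\phi(\hat U)(\psi(\hat Y)-\hat Y\psi'(\hat Y))=\phi_0\psi_0$. The derivative in $z$ gives
\[
 \hat YP'=\psi(\hat Y)\phi(\hat U)-\phi_0\psi_0=\hat Y\psi'(\hat Y)\phi(\hat U),
\]
which completes the proof of Theorem~\ref{thm:gf}.

\subsection{Edges oriented towards the leaves}

Decomposition at the root gives
\begin{equation}\label{eq:rev}
 \vec F=[u^{\ge0}]\,X\phi(\vec F),\qquad X=zu\,\psi(1/u).
\end{equation}
This has a unique solution in $\mathbb R[u][[z]]$. We compute with series in $z$ whose coefficients are Laurent series in $1/u$.

For distributions, $[u^{\ge0}]u^{j+1}\psi(1/u)=(u^{j+2}-1)/(u-1)$, and so
\[
 (u-1)\vec F=zu^2\phi(\vec F)-z\phi(\vec F(z,1)).
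\]
This is \eqref{eq:H} with $v=0$, $y=u-1$ and the arrival weights $(1+y)^2$. Setting $u=0$ shows that $\vec G=C(z,0)$ for these weights. Now \eqref{eq:system} and \eqref{eq:C} give
\[
 Y=\frac{\mu(U)}{2-\mu(U)},\qquad U=2z(1+Y)\phi(U),\qquad C=\frac{U(1-Y)}2,
\]
which is part (a) of Theorem~\ref{thm:reverse}.

For functions $X=zue^{1/u}$. The formul{\ae} in (b) and (c) are suggested by Brown's quadratic method~\cite{Bro}, and we verify them directly. With $Q$ and $r$ as in (b), put
\[
 W_\pm=\frac{1\pm r}{2(1+Q)}\exp\Big(\frac{1\mp r}{2u}\Big).
\]
Then $W_+W_-=X$, and $W_+\in\mathbb R[u][[z]]$ because $(1-r)/(2u)=Q/(1+r)$. Moreover,
\[
 W_++W_-=\frac{e^{1/(2u)}}{1+Q}\Big(\cosh\frac r{2u}-r\sinh\frac r{2u}\Big).
\]
Since $r^2/u=1/u-2Q$, this is a power series in $1/u$ with constant term $1$. Hence $[u^{\ge0}]X/W_+=[u^{\ge0}]W_-=1-W_+$, so $1-W_+$ solves \eqref{eq:rev}.

With $Q$ and $r$ as in (c), write $e^{-1/u}/(ur)=S_++S_-$, where $S_+$ contains the non-negative powers of $u$. Then $S_+$ is divisible by $z$ and has constant term $-QJ'(Q)$ in $u$, while $S_-=J(Q)/u+O(u^{-2})$. The series $W=rS_+/(2z)$ satisfies $1/X-2W=rS_-/z$, and therefore
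\[
 XW^2-W=\frac{Xr^2S_-^2}{4z^2}-\frac1{4X}=-\frac{QJ(Q)^2}z+O(1/u)=-1+O(1/u).
\]
So $W-1$ solves \eqref{eq:rev}, and Theorem~\ref{thm:reverse} is proved.

\section{The critical load\label{sec:load}}

\subsection{Points of convergence\label{ssec:adm}}

With a pair $(y,t)$ we associate
\begin{equation}\label{eq:param}
 z=\frac y{\psi(y)\phi'(t)},\qquad v=t\Big(1-\frac a\mu\Big),\qquad u=\frac{\mu-a}{y(1-a)},
\end{equation}
so that $\Psi_\alpha=-\log z-(1-\alpha)\log u$. Call the pair \emph{admissible} if $0<t\le\tau$, $0<y<y_1$, $a\le\mu$ and $\Theta\ge0$. We claim that our series then converge at the point \eqref{eq:param}, with
\begin{equation}\label{eq:values}
 Y(z,v)=y,\quad U(z,v)=H(z,v,y)=t,\quad V(z,u)=v,\quad 0<F(z,u)=K(z,v)<t .
\end{equation}

Indeed, $(y,t)$ solves \eqref{eq:system}. By monotone iteration, $(Y,U)$ converges to the least non-negative solution $(y',t')\le(y,t)$. The Jacobian $\mathbf J$ of the right-hand side at $(y,t)$ is positive and has spectral radius $a+\sqrt{a_2\mu_2}/\mu\le1$; also $\det(\mathbf 1-\mathbf J)=\Theta$. If the two solutions differed, their difference would be fixed by the average of the Jacobian over the segment joining them. That average is entrywise at most $\mathbf J$, and strictly smaller on the diagonal. Its spectral radius is thus less than $1$, a contradiction.

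By \eqref{eq:C}, $v$ is a fixed point of $x\mapsto uC(z,x)$, with slope $uy\le1$. For $u>0$ this map is strictly convex, so $v$ is its least fixed point and $V(z,u)=v$. For $u=0$ both are zero. Finally $K<t$, because $\psi(y)-y\psi'(y)<\psi_0$.

\subsection{The function $\alpha_c$\label{ssec:alphac}}

Let $L=\log(\chi\mu_2/\mu^2)$, so that $\Theta=(1-a)^2(1-e^L)$. From $t\mu_i'=\mu_{i+1}+(i-\mu)\mu_i$ and the same identity for $a_i$ we get
\[
 yL_y=\frac{a_3}{a_2}+2+a+\frac{2a_2}{1-a}>0,\qquad tL_t=\frac{\mu_3}{\mu_2}+\mu-\frac{2\mu_2}\mu .
\]
Thus $\chi$ increases from $0$ to $\infty$ on $(0,y_1)$, and $y_c(t)$ is well defined and analytic. Where $\Theta=0$ we have
\begin{equation}\label{eq:fold}
 w=\frac{\mu\sigma^2}{\mu_2},\qquad \mathcal DL=\kappa>0,\qquad\text{with}\quad
 \mathcal D=\frac{\mu_2}{\mu(1-a)}\,y\partial_y+t\partial_t .
\end{equation}

We claim that $\alpha_c(t)>1$ for small $t$, and that $\alpha_c'(t)<0$ whenever $\alpha_c(t)\le1$. On the curve $y=y_c(t)$ put
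\[
 b(t)=\frac a\mu=\frac{(1-a)^2}{(a_2/a)(\mu_2/\mu)} .
\]
The quotients $a_2/a=y\psi''/\psi'$ and $\mu_2/\mu=t\phi''/\phi'$ are non-decreasing, being means of exponential families. If $y_c'(t)\le0$, the first expression shows that $b'(t)<0$; if $y_c'(t)>0$, the second one does. Furthermore $\sigma^2/\mu_2=1+(1-\mu)\mu/\mu_2$ is non-increasing. Hence $1-\alpha_c=(1-b)\mu_2/\sigma^2$ has a positive derivative wherever $b\le1$. This includes the one-sided derivative at $\tau$ if $\phi'''(\tau)<\infty$.

If $b\le1$ held along a sequence $t\to0$, then $y_c\to0$, and $a_2/a\to0$ because $\psi_1>0$. The second expression would give $b\to\infty$. This proves the claim.

Consequently $t_*$ is well defined and continuous in $\alpha$, and for $t<\tau$ the difference $\alpha_c(t)-\alpha$ has the sign of $t_*-t$. If $\mu_2(\tau)=\infty$, then $y_c\to0$ and $\mu_2/\sigma^2\to1$ as $t\uparrow\tau$, so $\alpha_0=0$. For a critical family of finite variance, $\alpha_0=a(y_c(\tau))\in(0,1)$ is the zero of $\theta$.

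\subsection{The minimum of $\Psi_\alpha$\label{ssec:min}}

Direct differentiation of \eqref{eq:param} gives
\begin{equation}\label{eq:der}
 y\partial_y\log z=1-a,\quad t\partial_t\log z=-\frac{\mu_2}\mu,\quad
 y\partial_yu=-\frac wy,\quad t\partial_tu=\frac{\sigma^2}{y(1-a)} .
\end{equation}
In particular, along a level curve of $u$,
\begin{equation}\label{eq:level}
 \frac{d\log z}{d\log t}=\frac{\sigma^2}w-\frac{\mu_2}\mu=\delta .
\end{equation}
Where $\Theta=0$, this level curve has the direction $\mathcal D$.

By \eqref{eq:der},
\[
 y\partial_y\Psi_\alpha=(1-a)\Big(\frac{(1-\alpha)w}{\mu-a}-1\Big).
\]
The function $\mu-a-(1-\alpha)w$ decreases strictly in $y$, starting from $\alpha\mu>0$. So for fixed $t$, equation \eqref{eq:saddle} has a unique root $y(t,\alpha)$, which minimizes $\Psi_\alpha(\cdot,t)$ and has a positive derivative in $\alpha$. (The case $\alpha=\mu(t)=1$ is a limit of the others and does not occur at a saddle point.) Moreover,
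\[
 t\frac{d}{dt}\Psi_\alpha\big(y(t,\alpha),t\big)=-\delta\big(y(t,\alpha),t\big);
\]
for $\alpha=1$ this is \eqref{eq:level}. For $t<\tau$, the sign of $\delta$ here is that of $y_c(t)-y(t,\alpha)$. Inserting $y_c(t)$ into \eqref{eq:saddle} and using \eqref{eq:fold}, we see that this is the sign of $\alpha_c(t)-\alpha$, hence of $t_*-t$.

It follows that $(y_*,t_*)$ is the minimizer and is admissible, with $\Theta>0$ for $\alpha<\alpha_0$ and $\Theta=0$ for $\alpha\ge\alpha_0$. We write $z_*,v_*,u_*$ for the corresponding values \eqref{eq:param}. By \eqref{eq:values}, $F(z_*,u_*)=F_*<\tau$. Applied to the load $m/n$, this gives
\begin{equation}\label{eq:upper}
 f_{n,m}\le\tau\,e^{n\Lambda(m/n)} .
\end{equation}

As a minimum of affine functions with a continuous minimizer, $\Lambda$ is concave and satisfies $\Lambda'=\log u_*$ on $(0,1)$. It is continuous at $1$, since $u_*=(1-\alpha)w/(y_*(1-a))$. We also need that
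\begin{equation}\label{eq:uprime}
 \frac{du_*}{d\alpha}<0\qquad\text{if }\mu(t_*)<1\text{ and }\alpha\ne\alpha_0 .
\end{equation}
For $\alpha<\alpha_0$ this follows from $\partial_yu<0$. For $\alpha>\alpha_0$ the saddle point moves with non-zero speed along the curve $\Theta=0$, which is transversal to the level curves of $u$ by \eqref{eq:fold}. So the derivative is non-zero, and concavity fixes its sign.

\subsection{Monotonicity of $I$\label{ssec:I}}

If $\mu(t_*)=1$, then $y_*=y_\alpha$ and $I(\alpha)=0$. Let $\mu(t_*)<1$ and $\alpha<1$; we show that $I'(\alpha)=-\log(u_*y_\alpha)$ is positive. The function
\[
 g(y)=\frac1{1-a(y)}=\frac{\psi(y)}{\psi_0-\sum_{j\ge2}(j-1)\psi_jy^j}
\]
has non-negative coefficients, and it is increasing and strictly convex on $[0,y_1)$. Equation \eqref{eq:saddle} can be rewritten as
\[
 g(y_\alpha)=g(y_*)+(1/u_*-y_*)\,g'(y_*),
\]
where $1/u_*>y_*$. Hence either $1/u_*\ge y_1$ or $g(1/u_*)>g(y_\alpha)$. In both cases $u_*y_\alpha<1$.

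\section{Asymptotic results via singularity analysis\label{sec:sing}}

\subsection{Location of the singularities\label{ssec:loc}}

Fix a load. Let $|z|\le z_*$ and $|v|\le v_*$, and suppose that $(z,v)\ne(\omega z_*,\omega v_*)$ for all $d$-th roots of unity $\omega$. The series $K$ contains the monomials $v$ and $z^{j+1}$ for every $j\ge0$ with $\phi_j>0$. Therefore $|K(z,v)|<K(z_*,v_*)$. Since $H-K$ has non-negative coefficients,
\[
 |H(z,v,y)|<H(z_*,v_*,y_*)=t_*\qquad\text{for }|y|\le y_* .
\]
In particular $|U|<t_*$. The Jacobian of \eqref{eq:system} then has spectral radius less than $1$, so $Y$, $U$ and $C$ continue analytically to $(z,v)$.

On the circle $|y|=y_*$ we have $|z\psi(y)\phi'(H)|<|y|$. By the implicit function theorem applied to \eqref{eq:H}, $H$ continues analytically to a neighbourhood of $(z,v)$, uniformly for $y$ on this circle. The same holds for $K$, which is the mean of $H$ over the circle. These local continuations are unique and agree with the series near the origin, so they fit together, also when $v_*=0$.

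Assume now that $\mu(t_*)<1$, and let $|z|\le z_*$ and $|u|\le u_*$. Then $|V|\le v_*$ and $|uC_v(z,V)|\le u_*y_*<1$. By \eqref{eq:V}, $F$ continues analytically to $(z,u)$ unless $(z,V)=(\omega z_*,\omega v_*)$, in which case $u=V/C=u_*$. So the only possible singularities of $F$ in this polydisc are the $d$ points $(\omega z_*,u_*)$. They contribute equally, because $F(\omega z,u)=\omega F(z,u)$.

\subsection{Extracting the number of drivers\label{ssec:extract}}

Let $\mu(t_*)<1$ and $\alpha\ne\alpha_0$. In the next two subsections we show that, uniformly for complex $u$ near $u_*$,
\begin{equation}\label{eq:quasi}
 [z^n]F(z,u)=d\,c(u)\,n^{-\nu}\rho(u)^{-n}(1+o(1)).
\end{equation}
Here $c$ is continuous and non-zero, and $\rho$ is analytic with $\rho(u_*)=z_*$ for all nearby loads. We first check that \eqref{eq:quasi} implies
\begin{equation}\label{eq:extract}
 f_{n,m}\sim d\,c(u_*)\,n^{-\nu}B_{n,m}.
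\end{equation}

Put $\ell=-\log\rho$. Differentiating $\Lambda=\ell(u_*)-(1-\alpha)\log u_*$ and using \eqref{eq:uprime} gives $u_*\ell'(u_*)=1-\alpha$. For $\alpha<1$ it follows that $(u\partial_u)^2\ell=1/|\Lambda''(\alpha)|$ at $u_*$. We integrate over the circle $u=re^{i\vartheta}$, where $r$ is the value of $u_*$ for the load $m/n$.

If $\alpha<1$, the part of the circle away from $\vartheta=0$ is exponentially negligible, by Section~\ref{ssec:loc} and compactness. The remaining Gaussian integral gives the factor $e^{n\Lambda(m/n)}\sqrt{|\Lambda''(\alpha)|/(2\pi n)}\sim B_{n,m}$.

If $\alpha=1$, then $r\to0$ and \eqref{eq:quasi} holds on the whole circle. By \eqref{eq:uprime}, $\ell'(0)>0$, so $r\asymp k/n$ and
\[
 n\ell(re^{i\vartheta})-n\ell(r)=k(e^{i\vartheta}-1)+O(kr\vartheta^2).
\]
The mean of $\exp(k(e^{i\vartheta}-1-i\vartheta))$ over the circle is $k^ke^{-k}/k!$. Dominated convergence, after scaling $\vartheta$ by $k^{-1/2}$ if $k\to\infty$, gives \eqref{eq:extract}. For $k=0$ we simply put $u=0$.

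\subsection{Loads above the critical load}

Let $\alpha>\alpha_0$, so that $t_*<\tau$. Since $\partial_yu\ne0$, we can use $(t,u)$ as local coordinates in \eqref{eq:param} and write $z=Z(t,u)$. By \eqref{eq:level} and \eqref{eq:fold}, at the saddle point
\[
 t\partial_t\log Z=0,\qquad (t\partial_t)^2\log Z=-\frac{(1-\mu)\mu_2\kappa}{\sigma^2}<0 .
\]
Let $\rho(u)$ be the nearby critical value of $Z(\cdot,u)$. By \eqref{eq:values}, $t=U(z,u)$ is the solution of $z=Z(t,u)$ on the side $\Theta>0$. Hence $Y$ and $U$ are analytic functions of $u$ and $\sqrt{1-z/\rho(u)}$. At $u=u_*$, the coefficient of this square root in $\log U$ is $-\sqrt{2\sigma^2/((1-\mu)\mu_2\kappa)}$.

As $\phi'(F_*)>0$, the first equation in \eqref{eq:F} shows that $F$ is analytic in the same variables. The second shows that $F_z$ is bounded, so $F$ has no term linear in the square root. Consequently the coefficient of the square root in $zF_z$ is, at $u=u_*$,
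\[
 -\frac{M\sigma^2}{(1-\mu)^2}\sqrt{\frac{2\sigma^2}{(1-\mu)\mu_2\kappa}} .
\]
By Section~\ref{ssec:loc}, the transfer theorem \cite[Chapter~VI]{FS} applies uniformly in $u$. It gives \eqref{eq:quasi} with $\nu=5/2$, and \eqref{eq:extract} is then Theorem~\ref{thm:above}.

\subsection{Subcritical power-law families below the critical load}

Now $t_*=R$ and $\delta>0$. Put $\zeta=1-t/R$ and, for $0\le\varepsilon\le1$, let $\phi^\varepsilon=\phi_{\rm r}+\varepsilon\phi_{\rm s}\zeta^\gamma$ for small $\zeta$ with $|\arg\zeta|<\pi$. Define $Z^\varepsilon(t,u)$ as before, with $\phi^\varepsilon$ in place of $\phi$. The values of $\phi^\varepsilon$ and its first two derivatives at $R$ do not depend on $\varepsilon$. Hence $\rho(u)=Z^\varepsilon(R,u)$ is analytic and independent of $\varepsilon$. By \eqref{eq:level},
\[
 1-Z^\varepsilon(t,u)/\rho(u)=\delta(u)\,\zeta\,(1+o(1))\qquad(\zeta\to0),
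\]
uniformly in $\varepsilon$ and in $u$ near $u_*$, where $\delta(u_*)=\delta$. The derivative in $\zeta$ tends to $\delta(u)$ as well.

We can therefore solve $z=Z^\varepsilon(t,u)$ for $z$ near $\rho(u)$ with $|\arg(1-z/\rho(u))|\le3\pi/4$. This gives a solution $(Y,U)$ of \eqref{eq:YU} for $\phi^\varepsilon$. Define $A^\varepsilon$, and $F^\varepsilon$ near $F_*<R$, by
\[
 A^\varepsilon=z\psi_0\phi(F^\varepsilon)=z\phi^\varepsilon(U)\big(\psi(Y)-Y\psi'(Y)\big).
\]
Then $F^1=F$ by \eqref{eq:values}, while $F^0$ is analytic at $z=\rho(u)$. The equations \eqref{eq:YU} say that $(Y,U)$ is a stationary point of
\[
 (y,t)\longmapsto\frac{z\psi(y)\phi^\varepsilon(t)-yt}{1-uy},
\]
with value $A^\varepsilon$. It follows that
\[
 \partial_\varepsilon F^\varepsilon=\frac{\psi(Y)\,\phi_{\rm s}(U)\,(1-U/R)^\gamma}{(1-uY)\,\psi_0\phi'(F^\varepsilon)} .
\]
Integration over $\varepsilon$ gives $F=F^0+\tilde c(u)(1-z/\rho(u))^\gamma(1+o(1))$, with $\tilde c$ analytic and
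\[
 \tilde c(u_*)=\frac{M\phi_{\rm s}(R)}{(1-\mu)\phi(R)\delta^\gamma}.
\]
The transfer theorem yields \eqref{eq:quasi} with $\nu=1+\gamma$ and $c=\tilde c/\Gamma(-\gamma)$. This proves \eqref{eq:cond}.

\section{Asymptotic results via saddle points\label{sec:saddle}}

\subsection{A random walk}

In this section $m/n\to\alpha$ with $0<\alpha<1$ and $\alpha\le\alpha_0$, and starred quantities belong to the load $m/n$. Let $X_0,X_1,\dots$ be independent vectors in $\mathbb Z^2$. We give $X_0$ the probability generating function proportional to $K_v(z_*z,v_*v)$, and the others the one proportional to $C(z_*z,v_*v)$. By \eqref{eq:C}, $v_*K_v(z_*,v_*)=Mu_*y_*$. Thus \eqref{eq:lagrange} reads
\begin{equation}\label{eq:walk}
 f_{n,m}=\frac{Mu_*y_*}k\,e^{n\Lambda(m/n)}\,\mathsf P_n,\qquad
 \mathsf P_n=\mathbb P\big(X_0+\dots+X_k=(n,k-1)\big).
\end{equation}
The normalizing constants are continuous in the load, so these laws converge in total variation as $n\to\infty$. The same holds for the laws defined by $Y$, $U$ and $K$. In particular, all five series are equicontinuous on the tori $|z|=z_*$, $|v|=v_*$.

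The support of $X_1$ lies in $\{(i,j):i+j\equiv1\bmod d\}$. It contains $(1,0)$, and also $(1,j)$ and $(2,j-1)$ whenever $j\ge1$ and $\phi_j>0$. Finitely many of its differences therefore generate the lattice $i+j\equiv0\pmod d$. Put $z=z_*e^{-\xi}$, $v=v_*e^{-\eta}$ and
\[
 \hat K=\frac{K_v(z,v)}{K_v(z_*,v_*)},\qquad e^h=\Big(\frac{C(z,v)}{C(z_*,v_*)}\Big)^ke^{n\xi+k\eta}.
\]
Fourier inversion and the lattice property give, with some $c>0$ independent of $n$,
\begin{equation}\label{eq:fourier}
 \mathsf P_n=\frac d{(2\pi i)^2}\int_{-i\pi/d}^{i\pi/d}\int_{-i\pi}^{i\pi}\hat K\,e^{h-\eta}\,d\xi\,d\eta,\qquad
 |e^h|\le e^{-cn(|\xi|^2+|\eta|^2)} .
\end{equation}
For a critical family of finite variance, the classical local limit theorem gives
\begin{equation}\label{eq:total}
 T_n\,[y^m]\psi(y)^n\sim\frac{d\,\tau}{2\pi s\sigma n^2}\,e^{n\Lambda_0(m/n)} .
\end{equation}

\subsection{Critical families of finite variance}

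Let $\alpha<\alpha_0$. By \eqref{eq:C}, the gradient of $\log C$ with respect to $(\log z,\log v)$ is $\big(\frac1{1-a},\frac{\mu-a}{1-a}\big)$. Hence $\mathbb EX_1=(n/k,1)$. With respect to $(\log y,\log t)$, this gradient has Jacobian determinant $s^2\sigma^2/(1-a)^3$, and $(\log z,\log v)$ has Jacobian determinant $\mu\Theta/(\mu-a)$. These computations extend to $t=\tau$ by monotone convergence. So the covariance matrix of $X_1$ converges to that of the limit law, whose determinant is $s^2\sigma^2/((1-\alpha)^2\theta(\alpha))$.

It follows that $|X_1|^2$ is uniformly integrable. After scaling $\xi$ and $\eta$ by $n^{-1/2}$, the integrand in \eqref{eq:fourier} therefore converges to a Gaussian, and dominated convergence gives
\[
 \mathsf P_n\sim\frac{d\sqrt{\theta(\alpha)}}{2\pi s\sigma n}.
\]
With \eqref{eq:walk} and \eqref{eq:total}, this is Theorem~\ref{thm:critical}(a) for $\alpha<\alpha_0$.

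For $\alpha=\alpha_0$, the limit law has infinite second moment, since \eqref{eq:system} gives $C_{vv}=Y_v=z\psi\phi''/\Theta$ where $\Theta>0$. For real vectors $\vartheta$ with $|\vartheta|\le1/N$,
\[
 \big|\mathbb Ee^{i\langle\vartheta,X_1\rangle}\big|^2\le1-\tfrac13\,\mathbb E\big[\langle\vartheta,X_1-X_2\rangle^2;\,|X_1-X_2|\le N\big].
\]
For the limit law, the smallest eigenvalue of this quadratic form stays away from $0$ as $N\to\infty$, while its trace tends to infinity. Letting first $n$ and then $N$ tend to infinity in \eqref{eq:fourier}, we obtain $n\mathsf P_n\to0$. As $\Lambda\le\Lambda_0$ by Section~\ref{ssec:I}, we get $p_{n,m}\to0$.

\subsection{A contour integral at the critical load}

Let $\alpha=\alpha_0\in(0,1)$, for a critical or subcritical family. By \eqref{eq:fourier}, up to an error $O(e^{-c\log^2n})$ we may restrict the integral to $0<|\eta|\le n^{-1/2}\log n$ and $|\xi|\le\epsilon$, for a small fixed $\epsilon>0$.

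For fixed $\eta$ we substitute $U=t_*e^{-q}$. By Section~\ref{ssec:loc} and equicontinuity, $q$ runs along a smooth path in a small half-disc $\Re q>0$, from a point $q_-$ to a point $q_+$. The equations
\[
 a(Y)=\mu(U)(1-v/U),\qquad z=\frac Y{\psi(Y)\phi'(U)},\qquad K_v=\frac Y{z\psi_0\phi'(K)},
\]
together with \eqref{eq:C}, express $Y$, $\xi$, $h$ and $\hat K$ as functions of $(q,\eta)$. These are holomorphic in the half-disc and $C^1$ up to its boundary. Moreover
\[
 h=n\big(\Psi_{m/n}(Y,U)-\Psi_{m/n}(y_*,t_*)\big).
\]
Differentiation gives, with $\mu,\Theta,s$ evaluated at $(Y,U)$,
\begin{equation}\label{eq:hq}
 \xi_q=\frac{\mu\Theta}{s^2},\qquad h_q=nD\,\xi_q,\qquad D=1-\frac{k/n}{1-a(Y)} .
\end{equation}
Where $\Theta=0$, the derivative $\partial_q$ equals $-\mathcal D$. In particular $D_q$ is near a positive constant. Since $y_*$ is a non-degenerate minimum of $\Psi_{m/n}(\cdot,t_*)$, we have $h(0,\eta)\sim c_0n\eta^2$ with $c_0>0$. For a critical family, $c_0=(1-\alpha_0)^2/(2s^2)$.

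The inner integral is $\int\hat Ke^h\xi_q\,dq$, and its path may be deformed in the closed half-disc. On a path where $D\ne0$ we may also integrate by parts:
\begin{equation}\label{eq:parts}
 \int\hat Ke^h\xi_q\,dq=\Big[\frac{\hat Ke^h}{nD}\Big]-\frac1n\int e^h\,\partial_q\Big(\frac{\hat K}D\Big)\,dq .
\end{equation}
Below, the symbol $o(\cdot)$ refers to $n\to\infty$ and $q\to0$ jointly.

\subsection{Critical families with a finite third moment}

Now $\xi_q$ and $D$ are $C^1$. By \eqref{eq:fold} and \eqref{eq:hq},
\[
 \xi_q=c_1(q+q_1)(1+o(1))+O(|\eta|),\qquad D=c_2(q+q_2)(1+o(1))+O(|\eta|),
\]
with $c_1=(1-\alpha_0)^2\kappa/s^2$ and $c_2=s^2\sigma^2/(1-\alpha_0)^2$. Here $c_1q_1$ and $c_2q_2$ are the values at $q=\eta=0$, which are non-negative and tend to $0$.

If $m/n\le\alpha_0$, then $q_2=0$ and $q_1\sim\theta(m/n)/((1-\alpha_0)^2\kappa)$. If $m/n>\alpha_0$, then $q_1=0$, and \eqref{eq:saddle} gives
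\[
 \frac mn-a(y_*)=\big(1-\mu(t_*)\big)\Big(\frac mn+\frac kn\chi(y_*)\Big)\sim\frac{s^2\sigma^2}{1-\alpha_0}\log\frac\tau{t_*} .
\]
Hence $q_2\sim\log(\tau/t_*)$, and the displacement from $(y_*,t_*)$ to $(y_{m/n},\tau)$ is asymptotically $q_2\mathcal D$. So $\theta(m/n)\sim-(1-\alpha_0)^2\kappa q_2$. In both cases
\[
 (n\sigma^2\kappa)^{1/3}(q_1-q_2)=\lambda(1+o(1)).
\]

Put $q_0=q_1+q_2$. Integration of \eqref{eq:hq} yields
\begin{equation}\label{eq:cubic}
 h=c_0n\eta^2+n\sigma^2\kappa\Big(\frac{q^3}3+\frac{q_0q^2}2\Big)+o\big(n|\eta|^2+n|q|^2(|q|+q_0)\big).
\end{equation}
The mixed terms are absorbed because
\[
 |\eta||q|(|q|+q_0)\le\sqrt{|q|+q_0}\,\big(|\eta|^2+|q|^2(|q|+q_0)\big).
\]
From $\xi(q_\pm)=\pm i\epsilon$ we see that, for small $\epsilon$ and large $n$, $|q_\pm|$ is of order $\sqrt\epsilon$ and $\arg q_\pm$ is close to $\pm\pi/4$. We move the path to the rays $\arg q=\pm\pi/3$, joined to $q_\pm$ by circular arcs. By \eqref{eq:cubic}, the arcs contribute an exponentially small amount, and on the rays
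\[
 \Re h\le-cn\big(|\eta|^2+|q|^2(|q|+q_0)\big).
\]

Along the same rays, a shift of the variable by $|\lambda|/2$ shows that
\[
 \mathcal A(\lambda)=\frac1{2\pi i}\int\big(x+\max(\lambda,0)\big)\,e^{x^3/3+|\lambda|x^2/2}\,dx .
\]
This function is positive, being the map-Airy density of \cite{BFSS} up to a positive factor and a scaling. Laplace's method gives $\mathcal A(\lambda)\sim\sqrt{\lambda/(2\pi)}$ as $\lambda\to+\infty$ and, after an integration by parts, $\mathcal A(\lambda)\sim|\lambda|^{-5/2}/\sqrt{2\pi}$ as $\lambda\to-\infty$. We claim that
\begin{equation}\label{eq:airy}
 \mathsf P_n\sim\frac{d\,c_1}{\sqrt{4\pi c_0n}}\,(n\sigma^2\kappa)^{-2/3}\mathcal A(\lambda).
\end{equation}
It suffices to consider three kinds of subsequences. In each we scale $\eta$ by $n^{-1/2}$, which produces the factor $(4\pi c_0n)^{-1/2}$, and use dominated convergence.
\begin{enumerate}
\item If $\lambda$ converges, we scale $q$ by $(n\sigma^2\kappa)^{-1/3}$. The term $O(|\eta|)$ in $\xi_q$ is $o(n^{-1/3})$, and we obtain the integral for $\mathcal A$.
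\item If $\lambda\to+\infty$, we scale $q$ by $(nq_1)^{-1/2}=o(q_1)$. Then $\xi_q\sim c_1q_1$, and the $q$-integral divided by $2\pi i$ contributes $c_1q_1(2\pi n\sigma^2\kappa q_1)^{-1/2}$.
\item If $\lambda\to-\infty$, then $\eta=o(q_2)$, so $|D|\ge c(|q|+q_2)$ on the rays. We apply \eqref{eq:parts}, whose boundary terms are exponentially small, and scale $q$ by $(nq_2)^{-1/2}=o(q_2)$. The amplitude $-\partial_q(\hat K/D)$ is $O(q_2^{-2})$ on the rays and asymptotic to $1/(c_2q_2^2)$ on this scale. The contribution is $(nc_2q_2^2)^{-1}(2\pi n\sigma^2\kappa q_2)^{-1/2}$.
\end{enumerate}
As $c_1c_2=\sigma^2\kappa$, all three agree with \eqref{eq:airy}. Together with \eqref{eq:walk} and \eqref{eq:total}, this proves Theorem~\ref{thm:critical}(b).

\subsection{Power-law families at the critical load}

The outer columns of Table~\ref{tab:beta} follow from Theorems~\ref{thm:above} and~\ref{thm:critical}(a) and from \eqref{eq:cond}. For the middle column let $m=\lfloor\alpha_0n\rfloor$. Then $t_*=R$ and $\Theta(y_*,t_*)=O(1/n)$.

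Put $\nu=\min(\gamma,3)-1$. If $\gamma<3$, then $\mu_2(R)-\mu_2(Re^{-q})$ is asymptotic to a positive multiple of $q^{\gamma-2}$. If $\gamma>3$, we use \eqref{eq:fold}. In both cases
\[
 \xi_q=c_3q^{\nu-1}(1+o(1))+O(|\eta|+1/n),
\]
where $c_3,c_4,\dots$ denote positive constants. Thus $\arg q_\pm$ is close to $\pm\pi/(2\nu)$. This time we move the path to the imaginary axis, again joined to $q_\pm$ by circular arcs.

\smallskip
\emph{Critical families.} The case $\gamma>3$ is covered by Theorem~\ref{thm:critical}(b). For $\gamma<3$ we have $D=c_2q(1+o(1))+O(|\eta|)$, and so
\[
 h=c_0n\eta^2+c_4nq^\gamma+o\big(1+n|\eta|^2+n|q|^\gamma\big).
\]
On the arcs and on the axis, $\Re q^\gamma\le-c|q|^\gamma$. We scale $q$ by $n^{-1/\gamma}$ and use Hankel's formula in the form
\[
 \frac1{2\pi i}\int_{-i\infty}^{i\infty}x^{\gamma-2}e^{x^\gamma}dx=\frac1{\gamma\,\Gamma(1/\gamma)}>0 .
\]
This gives $\mathsf P_n\sim c_5n^{-3/2+1/\gamma}$.

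\smallskip
\emph{Subcritical families.} Here $D$ is near $(\alpha_0-a)/(1-a)$, which is positive by \eqref{eq:saddle}. On the arcs, $h_q$ is therefore close in ratio to a positive multiple of $nq^{\nu-1}$. At $q_\pm$ we have $\Re h\le-cn$ by \eqref{eq:fourier}. From there $\Re h$ decreases along the arcs as long as $\nu|\arg q|\le3\pi/4$, and beyond that $\Re q^\nu\le-|q|^\nu/2$. So the arcs are negligible.

On the axis we apply \eqref{eq:parts}. The amplitude $-\partial_q(\hat K/D)$ tends to a positive constant. Indeed $D_q>0$, and $\hat K_q\le0$ at the limit point, because small real $q>0$ gives admissible pairs with smaller $z$ and the same $v$. If $\gamma<3$, then
\[
 h=c_0n\eta^2+c_6nq^\nu+o\big(1+n|\eta|^2+n|q|^\nu\big),\qquad
 \frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{x^\nu}dx=\frac1{\nu\,\Gamma(1-1/\nu)}>0 .
\]
If $\gamma>3$, then $h=n\mathcal Q(q,\eta)+o(1+n|q|^2+n|\eta|^2)$, where $\mathcal Q$ is half the Hessian form of $\Psi_{\alpha_0}$ in these coordinates. It is positive definite: $c_0>0$, and the derivative $-\delta$ of $\Psi_{\alpha_0}(y(t,\alpha_0),t)$ in $\log t$ increases to a simple zero at $\tau$, since $\alpha_c'(\tau)<0$. In both cases dominated convergence gives $\mathsf P_n\sim c_7n^{-3/2-1/\nu}$.

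By \eqref{eq:walk}, this completes the proof of Theorem~\ref{thm:power}.

\section{Growth rate and condensation\label{sec:rate}}

It remains to prove Theorem~\ref{thm:rate}. The upper bound is \eqref{eq:upper}. For the lower bound, truncate $\phi$ at a degree $N$ so large that the truncation is non-linear and has the same $d$. The truncated family is critical and has all moments. Theorems~\ref{thm:above} and~\ref{thm:critical} show that its growth rate is its own minimum $\Lambda^{(N)}(\alpha)$, attained at some $(y_N,t_N)$. Since truncation only decreases $f_{n,m}$, it suffices to show that $\limsup_N\Lambda^{(N)}(\alpha)\ge\Lambda(\alpha)$.

The truncated mean increases with $N$, so $t_N$ is bounded. Fix a small $t'$ with $\alpha_c(t')>1$. This inequality persists for large $N$, and then $t_N\ge t'$ by Section~\ref{ssec:alphac}. Hence the truncated moments $\mu$ and $\mu_2$ at $t_N$ stay away from $0$. Writing \eqref{eq:saddle} as
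\[
 \alpha\mu=a+(1-\alpha)(1-\mu)\chi,
\]
we see that $y_N$ stays away from $0$. Admissibility gives $\chi\mu_2\le1$. So $y_N$ also stays away from $y_1$, and the second moments are bounded.

Pass to a subsequence with $(y_N,t_N)\to(y,t)$. The probability laws proportional to $(\phi_jt_N^j)_{j\le N}$ have bounded second moments, so they converge together with their means. The truncated series and their first derivatives at $t_N$ thus converge to $\phi(t)$ and $\phi'(t)$. In particular $\mu(t)\le1$ and $t\le\tau$. Therefore $\Lambda^{(N)}(\alpha)\to\Psi_\alpha(y,t)\ge\Lambda(\alpha)$, as required.

Since $p_{n,m}\le1$, we have $I\ge0$ on $(0,1]$. By Section~\ref{ssec:I}, $I$ vanishes where $\mu(t_*)=1$ and is strictly increasing on the rest of this interval. This identifies its zeros.

Finally let the family be subcritical and $\alpha<1$, and let $N_j$ be the number of nodes with $j$ children. Replace $\phi_j$ by $e^x\phi_j$. For small real $x$ the new family is still subcritical with the same $\tau$, and $(y_*,t_*)$ still lies in the domain of the minimum. At $x=0$, the derivatives of $\log\phi'(t_*)$ and $\mu(t_*)$ in $x$ are $j/\mu$ and $j-\mu$, each multiplied by $\phi_jt_*^j/\phi(t_*)$. By \eqref{eq:saddle}, the derivative of $\Psi_\alpha(y_*,t_*)$ is therefore $\pi_j$. The first part of the theorem now gives
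\[
 \limsup_{n\to\infty}\frac1n\log\mathbb E\,e^{xN_j}\le x\pi_j+O(x^2).
\]
Markov's inequality, for both signs of $x$, shows that $N_j/n\to\pi_j$ in probability. Summation gives $\sum_j\pi_j=1$ and $\sum_jj\pi_j=1+\mu_2/\mu-\sigma^2/w=1-\delta$.

\section{Outlook and open problems\label{sec:outlook}}

For irregular weights in a subcritical family and $\alpha\le\alpha_0$, we have determined only the exponential order of $f_{n,m}$. Theorem~\ref{thm:power} shows that no universal polynomial factor exists there. It would be natural to prove \eqref{eq:cond} under regular variation of the weights alone. For power-law families we have treated the critical load itself; the window around it is described only in the critical case with $\gamma>3$. We have also not studied the asymptotics of the prime series, nor sublinear numbers of drivers in subcritical families or families of infinite variance.

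For edges oriented towards the leaves, parts (b) and (c) of Theorem~\ref{thm:reverse} use that \eqref{eq:rev} reduces to a quadratic equation. We do not know a comparable formula for parking functions on unordered trees.

\end{document}
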